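\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pbd}{\boldsymbol{P}}
\newcommand{\Ebd}{\boldsymbol{E}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\clo}{\mathcal{O}}

\title{A short proof of the fluctuation theorem for the Atlas model\\
with inhomogeneous stationary profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the infinite Atlas model, countably many Brownian particles move on the line
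and whichever is lowest is pushed upward at rate $\gamma\ge0$. Banerjee,
Budhiraja and Rudzis showed that, starting from a stationary profile whose
density grows exponentially, the fluctuations of the particle counts and of the
ranked particles converge to Gaussian fields given by a linear stochastic
partial differential equation (SPDE). We give a short proof of both results, for
the same parameters and in the same topology. On a bounded time interval, the
Atlas trajectories differ from a Poisson process of Brownian paths in only
finitely many paths. The Gaussian limit then comes from the normal approximation
of the Poisson law, tightness from one estimate on small space-time squares, and
the SPDE from It\^o's isometry for a single Brownian motion. Stationarity of the
Atlas model is not used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\gamma\ge0$ and let $W_0,W_1,\dots$ be independent standard Brownian
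motions. The infinite Atlas model is the system
\begin{equation}\label{eq:atlas}
dX_i(t)=\gamma\,\one\{\text{particle $i$ is the lowest at time $t$}\}\,dt+dW_i(t),
\qquad i\in\NN_0,
\end{equation}
with ties resolved in favor of the smaller index. Banerjee, Budhiraja and Rudzis
\cite{BBR} determined its space-time fluctuations when it starts from one of the
inhomogeneous stationary profiles \eqref{eq:nu} below. The purpose of this paper
is to give a short and elementary proof of their theorem.

\subsection{Background}
The case $\gamma=0$ goes back to Harris \cite{Harris}, and the infinite system
with $\gamma>0$ to Pal and Pitman \cite{PP}. By \cite[Proposition 3.1]{Shk},
\eqref{eq:atlas} has a unique weak solution if, almost surely,
$X_i(0)\to\infty$ and $\sum_ie^{-\alpha X_i(0)^2}<\infty$ for all $\alpha>0$. As
for any weak solution, $(W_i)$ is independent of $(X_i(0))$. We label the
particles in increasing order at time $0$, and write
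$X_{(0)}(t)\le X_{(1)}(t)\le\cdots$ for the ranked positions at time $t$.

For $a>0$, let $\Pi_a$ be the law of the points $x_0<x_1<\cdots$ of a Poisson
process on $\RR$ with intensity $m(dw)\doteq ae^{aw}dw$, and set
\begin{equation}\label{eq:nu}
d\nu_a^\gamma\doteq\frac{e^{2\gamma x_0}}{\Gamma(1+2\gamma/a)}\,d\Pi_a .
\end{equation}
Let $\Pbd_a^\gamma$ be the law of the solution started from $\nu_a^\gamma$.
Following work of Sarantsev and Tsai \cite{ST} on the gaps between particles,
Tsai \cite{Tsai} proved that $(X_{(i)}(t)+at/2)_{i\in\NN_0}$ is stationary under
$\Pbd_a^\gamma$. This motivates the choice \eqref{eq:nu} but will play no part in
the proofs.

\subsection{Fluctuation results for stationary profiles}
Dembo and Tsai \cite{DT} treated the homogeneous profile, a Poisson process of
rate $2\gamma$ on $\RR_+\doteq[0,\infty)$. Under diffusive scaling they obtained
the additive stochastic heat equation with a Neumann boundary condition. For the
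profiles \eqref{eq:nu}, the limit found in \cite{BBR} is the SPDE
\eqref{eq:spde}. The proof there adapts the method of \cite{DT}. It applies
It\^o's formula to the infinite system with mollified indicators as test
functions, proves tightness of the resulting terms from derivative estimates for
the kernel of geometric Brownian motion, removes the mollification, and
identifies the limit by a martingale time change. A further series of tail
estimates carries the result over to the ranked particles. We know of no other
proof.

\subsection{Our contributions}
We prove the two fluctuation theorems of \cite{BBR}, Theorems 2.1 and 2.2 there,
together with their corollary, for all $a>0$ and $\gamma\ge0$. None of the steps
just listed is needed, and no result of \cite{BBR} or \cite{DT} is used. The
tools are the marking and superposition properties of Poisson processes
\cite{Kingman}, one-dimensional It\^o calculus, and the Kolmogorov--Chentsov
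criterion. The proof also covers some nonstationary initial laws
(Remark \ref{rem:ext}). The long time behavior of the lowest particle, which is a
separate result of \cite{BBR}, is not considered here.

\subsection{Proof overview}
The scaling of \cite{BBR} shifts space and leaves time alone. In a bounded time
interval only finitely many particles are ever lowest, and all the others follow
their driving Brownian motions exactly. Also, $\nu_a^\gamma$ can be turned into
$\Pi_a$ by changing finitely many points. So, up to an error that is bounded
uniformly in the scaling parameter, we are counting the points of a Poisson
process on path space (Lemma \ref{lem:couple}), and the spatial shift merely
multiplies the intensity of this process. It remains to check that its covariance
is that of the SPDE (Lemma \ref{lem:cov}) and to prove tightness
(Lemma \ref{lem:tight}). The ranked particles are then handled by inverting the
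counting function.

\subsection{Related work}
The individual ingredients are known; what we add is the observation that they
remove the interaction from the problem. That finitely many particles reach the
bottom in bounded time underlies the constructions in \cite{PP,Shk}. The
comparison \eqref{eq:sandwich} is used for moment and tail bounds in
\cite{DT,BBR}. The Poisson structure above the lowest particle is noted in
\cite[Lemma 3.1]{BBR}, and the introduction of that paper suggests coupling as a
way to treat perturbed initial laws.

For Poisson systems of independent particles at high density, finite-dimensional
Gaussian limits go back to Martin-L\"of \cite{ML}. Functional limit theorems for
quantiles and empirical distributions of i.i.d.\ processes were proved by Swanson
\cite{Swanson} and by Kuelbs, Kurtz and Zinn \cite{KKZ}. Our estimate
\eqref{eq:square} is a bracketing condition of the kind used in \cite{Oss,KKZ},
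but we do not need the general theorems of those papers. We use instead the
standard device of interpolating on a fine grid; see \cite[Lemma 3.3]{Tsunoda} for
a recent instance. The inversion argument is that of Vervaat \cite{Vervaat}; see
\cite{KZ} for time-dependent quantiles.

Our reduction does not apply to the homogeneous case of \cite{DT}, where the time
horizon diverges and the drift survives in the boundary condition.

\section{Main Results}\label{sec:main}

Fix $a>0$ and $\gamma\ge0$. For $\eps\in(0,1)$ put
$X_i^\eps(t)\doteq X_i(t)+\frac{at}{2}+\frac1{2a}\log\eps$, and define
$X^\eps_{(i)}(t)$ from $X_{(i)}(t)$ in the same way. The counting field and its
fluctuation field are, for $(t,x)\in\RR_+\times\RR$,
\[
R^\eps(t,x)\doteq\#\{i:X_i^\eps(t)\le x\},\qquad
\hat R^\eps(t,x)\doteq\eps^{1/4}\big(R^\eps(t,x)-\eps^{-1/2}e^{ax}\big).
\]

Let $B$ be a standard Brownian motion and $\clw$ an independent white noise on
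$\RR_+\times(0,\infty)$. Let $u$ be the mild solution, in the sense of
\cite{Walsh}, of
\begin{equation}\label{eq:spde}
\partial_tu(t,y)=\frac{a^2y^2}{2}\,\partial_{yy}u(t,y)+ay\,\dot\clw(t,y),
\qquad u(0,y)=B(y),\qquad y>0.
\end{equation}
That is, $u$ is the continuous centered Gaussian field with $u(0,\cdot)=B$ and,
for $t,v>0$,
\begin{equation}\label{eq:mild}
u(t,v)=\int_0^\infty q_t(y,v)B(y)\,dy
+\int_{[0,t]\times(0,\infty)}ay\,q_{t-s}(y,v)\,\clw(ds\,dy),
\end{equation}
where
\[
q_t(y,v)\doteq\frac1{ay}\,p_t\Big(\frac{\log y-\log v}{a}+\frac{at}2\Big),
\qquad p_t(r)\doteq(2\pi t)^{-1/2}e^{-r^2/2t}.
\]

Since $\hat R^\eps$ has jumps, we use the mode of convergence of \cite{BBR}. Let
$\clo\subset\RR$ be open, and give $C(\RR_+\times\clo:\RR)$ the local uniform
topology. Fields $\clz^\eps$ on $\RR_+\times\clo$ converge to $\clz$ \emph{in
distribution, uniformly on compacts}, if there are continuous fields
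$\tilde\clz^\eps$ such that $\tilde\clz^\eps\Rightarrow\clz$ in
$C(\RR_+\times\clo:\RR)$ and $\sup_K|\tilde\clz^\eps-\clz^\eps|\to0$ in
probability for each compact $K\subset\RR_+\times\clo$. Here $\Rightarrow$ is
convergence in distribution, all limits are as $\eps\to0$, and probability spaces
are taken to be complete.

\begin{theorem}[{\cite[Theorem 2.1]{BBR}}]\label{thm:count}
Under $\Pbd_a^\gamma$, the fields $\hat R^\eps$ converge in distribution,
uniformly on compacts of $\RR_+\times\RR$, to $R(t,x)\doteq u(t,e^{ax})$.
\end{theorem}

For the ranked particles, let $i_\eps(y)\doteq\lfloor\eps^{-1/2}y\rfloor$ and
\[
\hat\xi^\eps(t,y)\doteq\eps^{-1/4}\Big(X^\eps_{(i_\eps(y))}(t)-\frac{\log y}{a}\Big),
\qquad (t,y)\in\RR_+\times(0,\infty).
\]

\begin{theorem}[{\cite[Theorem 2.2]{BBR}}]\label{thm:rank}
Under $\Pbd_a^\gamma$, the fields $\hat\xi^\eps$ converge in distribution,
uniformly on compacts of $\RR_+\times(0,\infty)$, to $u(t,y)/(ay)$.
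\end{theorem}

Fixing $y$ gives the motion of a single ranked particle. Let $\Phi$ be the
standard normal distribution function.

\begin{corollary}[{\cite[Corollary 2.1]{BBR}}]\label{cor:tag}
For each $y>0$, under $\Pbd_a^\gamma$,
\[
\eps^{-1/4}\big(X^\eps_{(i_\eps(y))}(\cdot)-X^\eps_{(i_\eps(y))}(0)\big)
\Rightarrow G^y\doteq\frac{u(\cdot,y)-u(0,y)}{ay}\quad\text{in }C(\RR_+:\RR).
\]
The centered Gaussian process $G^y$ has covariance
\[
\Ebd[G^y(t)G^y(t')]=\frac{2}{a^2y}\Big(\Phi\big(\tfrac a2\sqrt t\big)
+\Phi\big(\tfrac a2\sqrt{t'}\big)-\Phi\big(\tfrac a2\sqrt{|t-t'|}\big)-\frac12\Big).
\]
\end{corollary}

\begin{remark}\label{rem:ext}
The proofs use only the following property of the initial law:
\begin{equation}\label{eq:init}
\text{given $X_0(0)$, the points $(X_i(0))_{i\ge1}$ are Poisson with intensity
$m$ on $(X_0(0),\infty)$.}
\end{equation}
This holds under $\Pi_a$, because $w\mapsto e^{aw}$ sends the points to a rate
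one Poisson process on $\RR_+$. It then holds under $\nu_a^\gamma$, because the
density in \eqref{eq:nu} depends on $x_0$ alone. The three results thus remain
true under \eqref{eq:init} for an arbitrary law of $X_0(0)$.
\end{remark}

\section{Proof of Fluctuation Results}\label{sec:proofs}

Let $\clc\doteq C(\RR_+:\RR)$. Let $P_w$, with expectation $E_w$, be the law on
$\clc$ of $\omega(t)=w+\beta(t)+at/2$, where $\beta$ is a standard Brownian
motion. Define a $\sigma$-finite measure on $\clc$ and a family of subsets of
$\clc$ by
\[
\Lambda\doteq\int_\RR P_w\,m(dw),\qquad
A_z\doteq\{\omega:\omega(t)\le x\},\quad z=(t,x)\in\RR_+\times\RR .
\]
Integrating first in $w$ gives
$\Lambda(A_{(t,x)})=\Ebd\,e^{a(x-\beta(t)-at/2)}=e^{ax}$. This is the classical
fact that $m$ is invariant for Brownian motion with drift $a/2$. By independence
of increments, the image of $\Lambda$ under
$\omega\mapsto(\omega(t),\theta_t\omega)$, where
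$\theta_t\omega\doteq\omega(t+\cdot)-\omega(t)$, is then $m\otimes P_0$. Hence, for
every measurable $V:\clc\to\RR$,
\begin{equation}\label{eq:basic}
\Lambda\big(\omega(t)\le x+V(\theta_t\omega)\big)=e^{ax}E_0\,e^{aV}.
\end{equation}

The first lemma is the only place where the Atlas dynamics enter.

\begin{lemma}\label{lem:couple}
On an extension of the probability space there are a Poisson random measure $N$
on $\clc$ with intensity $\Lambda$ and, for each $T>0$, an almost surely finite
random variable $J_T$ such that
\[
\big|\#\{i:X_i(t)+at/2\le x\}-N(A_{(t,x)})\big|\le J_T
\qquad\text{for all }t\in[0,T],\ x\in\RR .
\]
\end{lemma}

\begin{proof}
Let $\omega_i(t)\doteq X_i(0)+W_i(t)+at/2$. Take a Poisson random measure $N'$
with intensity $\Lambda$, independent of everything else, and set
\[
N\doteq\sum_{i\ge1}\delta_{\omega_i}+N'|_{\{\omega(0)\le X_0(0)\}} .
\]
Condition on $X_0(0)=w$. By \eqref{eq:init} and the marking theorem, the first
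term is Poisson with intensity $\Lambda|_{\{\omega(0)>w\}}$. The second is an
independent Poisson measure with intensity $\Lambda|_{\{\omega(0)\le w\}}$, and it
has finitely many atoms. So $N$ is Poisson with intensity $\Lambda$ given
$X_0(0)$, and therefore also unconditionally.

The drift in \eqref{eq:atlas} lies in $[0,\gamma]$, so
\begin{equation}\label{eq:sandwich}
\omega_i(t)\le X_i(t)+at/2\le\omega_i(t)+\gamma t,\qquad i\in\NN_0,\ t\ge0.
\end{equation}
If particle $i$ is the lowest at some time $t\le T$, then $X_i(t)\le X_0(t)$, and
thus
\[
\min_{[0,T]}\omega_i\le\max_{[0,T]}\omega_0+\gamma T.
\]
Almost surely this holds for only finitely many $i$. Indeed, by \eqref{eq:basic},
the set $\{\min_{[0,T]}\omega\le k\}$ has $\Lambda$-measure
$e^{ak}E_0\exp(-a\min_{[0,T]}\omega)<\infty$, so almost surely it contains
finitely many atoms of $N$, for all $k\in\NN$ at once. Every other particle
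receives no drift up to time $T$, and satisfies $X_i(t)+at/2=\omega_i(t)$ on
$[0,T]$. We can therefore let $J_T$ be the number of particles that are lowest at
some time in $[0,T]$, which include particle $0$, plus the number of atoms taken
from $N'$.
\end{proof}

Let $N^\eps$ be the image of $N$ under $\omega\mapsto\omega+\frac1{2a}\log\eps$.
This shift multiplies $m$ by $\eps^{-1/2}$, so $N^\eps$ is Poisson with intensity
$\eps^{-1/2}\Lambda$. For $\Lambda(A)<\infty$ and $z\in\RR_+\times\RR$, put
\[
\hat N^\eps(A)\doteq\eps^{1/4}\big(N^\eps(A)-\eps^{-1/2}\Lambda(A)\big),
\qquad Z^\eps(z)\doteq\hat N^\eps(A_z).
\]
Since the bound in Lemma \ref{lem:couple} is uniform in $x$,
\begin{equation}\label{eq:close}
|\hat R^\eps-Z^\eps|\le\eps^{1/4}J_T\quad\text{on }[0,T]\times\RR,
\text{ for all }\eps\in(0,1).
\end{equation}

We need two more lemmas, which are proved in Section \ref{sec:lemmas}. The first
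computes the covariance of the limit.

\begin{lemma}\label{lem:cov}
For all $z,z'\in\RR_+\times\RR$, $\Ebd[R(z)R(z')]=\Lambda(A_z\cap A_{z'})$.
\end{lemma}

For $g:\RR_+\times\RR\to\RR$, let $I_\eps g$ be the continuous function that
agrees with $g$ on the grid $\eps\NN_0\times\eps\ZZ$ and is affine in each
variable on each closed cell of the grid. On a cell, $I_\eps g$ is a convex
combination of the values of $g$ at the four corners.

\begin{lemma}\label{lem:tight}
The family $\{I_\eps Z^\eps\}$ is tight in $C(\RR_+\times\RR:\RR)$, and
$I_\eps Z^\eps-Z^\eps\to0$ in probability, uniformly on compacts.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:count} and \ref{thm:rank}}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Given $z_1,\dots,z_n$, split $A_{z_1}\cup\dots\cup A_{z_n}$ into finitely many
disjoint Borel sets $U_j$ such that each $A_{z_k}$ is a union of some of them. The
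$N^\eps(U_j)$ are independent Poisson variables, so the $\hat N^\eps(U_j)$
converge jointly in law to independent centered normal variables with variances
$\Lambda(U_j)$. Hence $(Z^\eps(z_k))_{k\le n}$ converges to a centered Gaussian
vector with covariances $\Lambda(A_{z_k}\cap A_{z_l})$. By Lemma \ref{lem:cov},
this vector has the law of $(R(z_k))_{k\le n}$. Lemma \ref{lem:tight} now gives
$I_\eps Z^\eps\Rightarrow R$.

By \eqref{eq:close}, both $|\hat R^\eps-Z^\eps|$ and
$|I_\eps\hat R^\eps-I_\eps Z^\eps|$ are at most $\eps^{1/4}J_{T+1}$ on
$[0,T]\times\RR$. So the continuous fields $I_\eps\hat R^\eps$, which are defined
on the original probability space, satisfy $I_\eps\hat R^\eps\Rightarrow R$, and
$I_\eps\hat R^\eps-\hat R^\eps\to0$ in probability, uniformly on compacts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $(t,y)$ range over a compact $K\subset\RR_+\times(0,\infty)$, and write
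$x=a^{-1}\log y$ and $\rho^\eps(t,y)\doteq-\hat R^\eps(t,x)/(ay)$. Since ranks
start at $0$ and $R^\eps$ is integer valued, $X^\eps_{(i_\eps(y))}(t)\le v$ if and
only if $R^\eps(t,v)>\eps^{-1/2}y$. With $v=x+\eps^{1/4}r$, this reads
\begin{equation}\label{eq:invert}
\hat\xi^\eps(t,y)\le r\iff
\hat R^\eps(t,x+\eps^{1/4}r)+\eps^{-1/4}y\big(e^{a\eps^{1/4}r}-1\big)>0 .
\end{equation}
By Theorem \ref{thm:count}, $\hat R^\eps$ is asymptotically close on compacts to a
tight family of continuous fields. Hence $\sup_K|\rho^\eps|$ is bounded in
probability as $\eps\to0$, and the expression on the right of \eqref{eq:invert}
equals $ay\,(r-\rho^\eps(t,y))+o(1)$ in probability, uniformly over $(t,y)\in K$
and bounded $r$. Taking $r=\rho^\eps(t,y)\pm\delta$ with $\delta>0$, we find that
with probability tending to one,
\[
\rho^\eps-\delta<\hat\xi^\eps\le\rho^\eps+\delta\quad\text{everywhere on }K.
\]
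By Theorem \ref{thm:count} again, $\rho^\eps$, and hence $\hat\xi^\eps$, converges
in distribution, uniformly on compacts, to $-u(t,y)/(ay)$. Finally, $-u$ has the
same law as $u$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:cov} and \ref{lem:tight}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $z=(t,x)$ and $z'=(t',x')$. Put $F_z(s,w)\doteq P_w(\omega(t-s)\le x)$ for
$0\le s\le t$, and for $s<t$ put
\[
f_z(s,w)\doteq-\partial_wF_z(s,w)=p_{t-s}\big(w-x+a(t-s)/2\big).
\]
Under the substitution $y=e^{aw}$ we have $dy=m(dw)$ and, for $0\le s<t$,
\[
ay\,q_{t-s}(y,e^{ax})=f_z(s,w),\qquad
\int_y^\infty q_t(y_1,e^{ax})\,dy_1=F_z(0,w).
\]
Since $\Ebd[B(y_1)B(y_2)]=\int_0^\infty\one\{y\le y_1\}\one\{y\le y_2\}\,dy$,
formula \eqref{eq:mild} therefore gives
\begin{equation}\label{eq:covR}
\Ebd[R(z)R(z')]=\int_\RR(F_zF_{z'})(0,w)\,m(dw)
+\int_0^{t\wedge t'}\!\!\int_\RR(f_zf_{z'})(s,w)\,m(dw)\,ds .
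\end{equation}
This holds also when $t$ or $t'$ is $0$, because
$F_{(0,x)}(0,w)=\one\{w\le x\}$.

Under $P_w$, the process $F_z(s,\omega(s))$ is a bounded martingale with terminal
value $\one_{A_z}$. Applying It\^o's formula on $[0,s]$ and letting $s\uparrow t$
yields
\[
\one_{A_z}=F_z(0,w)-\int_0^tf_z(s,\omega(s))\,d\beta(s)\quad\text{in }L^2(P_w),
\]
which is trivially true for $t=0$ as well. By It\^o's isometry,
\[
P_w(A_z\cap A_{z'})=(F_zF_{z'})(0,w)
+\int_0^{t\wedge t'}E_w\big[(f_zf_{z'})(s,\omega(s))\big]\,ds .
\]
Integrate against $m(dw)$. The integrands are nonnegative and $m$ is invariant, so
the result is the right side of \eqref{eq:covR}.
\end{proof}

For Lemma \ref{lem:tight} we use the Kolmogorov--Chentsov criterion
\cite[Corollary 16.9]{Kallenberg}: a family of continuous fields $\clz^\eps$ on a
compact rectangle in $\RR^2$ is tight if it is tight at one point and
$\Ebd|\clz^\eps(z)-\clz^\eps(z')|^p\le C|z-z'|^{2+\delta}$ for some
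$p,\delta,C>0$ that do not depend on $\eps,z,z'$.

\begin{proof}[Proof of Lemma \ref{lem:tight}]
It is enough to work on $S\doteq[0,L]\times[-L,L]$ for a fixed $L\ge1$. Below,
$|z|$ is the maximum norm on $\RR^2$, $\|\cdot\|$ is the $L^{10}$ norm, and
constants $C$ depend only on $a$ and $L$.

\emph{Step 1: few paths cross a small square.} Let $Q=[t,t+h]\times[x,x+h]$ with
$t\ge0$, $x\le L$ and $0<h\le2L$. Put $M(\omega)\doteq\max_{[0,h]}|\omega|$ and
\[
D_Q\doteq\{\omega:\ x-M(\theta_t\omega)<\omega(t)\le x+h+M(\theta_t\omega)\}.
\]
A path outside $D_Q$ belongs to all of the sets $A_z$, $z\in Q$, or to none of
them. Thus $A_z\triangle A_{z'}\subset D_Q$ for all $z,z'\in Q$. Under $P_0$, $M$
is stochastically dominated by $\sqrt h\max_{[0,1]}|\beta|+ah/2$. So
\eqref{eq:basic} gives
\begin{equation}\label{eq:square}
\Lambda(D_Q)=e^{ax}E_0\big[e^{a(h+M)}-e^{-aM}\big]
\le ae^{aL}E_0\big[(h+2M)e^{a(h+M)}\big]\le C\sqrt h .
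\end{equation}

\emph{Step 2: moments.} If $\Lambda(A)<\infty$ and $|\lambda|\le\eps^{-1/4}$, then
\[
\log\Ebd\,e^{\lambda\hat N^\eps(A)}
=\eps^{-1/2}\Lambda(A)\big(e^{\lambda\eps^{1/4}}-1-\lambda\eps^{1/4}\big)
\le\lambda^2\Lambda(A).
\]
The choice $\lambda=\pm1/\sigma$, with $\sigma=\eps^{1/4}+\Lambda(A)^{1/2}$, gives
$\Ebd\exp(|\hat N^\eps(A)|/\sigma)\le2e$. Hence
\begin{equation}\label{eq:moment}
\|\hat N^\eps(A)\|\le C\big(\eps^{1/4}+\Lambda(A)^{1/2}\big).
\end{equation}
Two distinct points $z,z'\in S$ lie in a square as in Step 1 with $h=|z-z'|$, and
$Z^\eps(z)-Z^\eps(z')=\hat N^\eps(A_z\setminus A_{z'})-\hat N^\eps(A_{z'}\setminus A_z)$.
By \eqref{eq:square} and \eqref{eq:moment},
\begin{equation}\label{eq:incr}
\|Z^\eps(z)-Z^\eps(z')\|\le C\big(\eps^{1/4}+|z-z'|^{1/4}\big).
\end{equation}
Next let $Q$ be a grid cell that meets $S$, so that $h=\eps$. Any two values of
$Z^\eps$ on $Q$ differ by at most
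\[
\Delta_Q\doteq\eps^{1/4}N^\eps(D_Q)+\eps^{-1/4}\Lambda(D_Q)
=\hat N^\eps(D_Q)+2\eps^{-1/4}\Lambda(D_Q),
\]
and the same two estimates give $\|\Delta_Q\|\le C\eps^{1/4}$.

\emph{Step 3: interpolation.} On such a cell $Q$ we have
$|I_\eps Z^\eps-Z^\eps|\le\Delta_Q$, and $I_\eps Z^\eps$ is Lipschitz with constant
$2\Delta_Q/\eps$. At most $C\eps^{-2}$ cells meet $S$, so
\[
\Ebd\sup_S|I_\eps Z^\eps-Z^\eps|^{10}\le\sum_Q\Ebd\,\Delta_Q^{10}
\le C\eps^{-2}\eps^{10/4}=C\eps^{1/2}.
\]
This proves the second assertion. For the first, we claim that
\[
\|I_\eps Z^\eps(z)-I_\eps Z^\eps(z')\|\le C|z-z'|^{1/4},\qquad z,z'\in S.
\]
If $|z-z'|\ge\eps$, this follows from \eqref{eq:incr} and the bound on
$\|\Delta_Q\|$. If $|z-z'|<\eps$, the segment from $z$ to $z'$ is covered by at
most four cells, and the Lipschitz property bounds the left side by
$C\eps^{-3/4}|z-z'|\le C|z-z'|^{1/4}$. Finally, $I_\eps Z^\eps(0,0)=Z^\eps(0,0)$
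has mean $0$ and variance $1$. The Kolmogorov--Chentsov criterion applies with
$p=10$ and $\delta=1/2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:tag}}

\begin{proof}
The convergence follows from Theorem \ref{thm:rank}. Let $x=a^{-1}\log y$,
$t\ge0$ and $h>0$. By Lemma \ref{lem:cov} and \eqref{eq:basic},
\[
\Ebd|u(t+h,y)-u(t,y)|^2=\Lambda\big(A_{(t+h,x)}\triangle A_{(t,x)}\big)
=y\,E_0\big|e^{-a\omega(h)}-1\big|=y\Big(4\Phi\big(\tfrac a2\sqrt h\big)-2\Big).
\]
The last equality holds because the expectation is the $L^1$ distance between the
normal densities with variance $h$ and means $\pm ah/2$. As $G^y(0)=0$,
polarization gives the stated covariance.
\end{proof}

\end{document}
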